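\documentclass[a4paper, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\fdk}{fd-ker}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\val}{\mathsf{v}}
\newcommand{\tp}[1]{\boldsymbol{#1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{repone}{Theorem 1}
\newtheorem*{reptwo}{Theorem 2}
\newtheorem*{repthree}{Theorem 3}
\newtheorem*{repfour}{Theorem 4}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{convention}[proposition]{Convention}
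\newtheorem{notation}[proposition]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\TheoremOne}{%
  If $\fdk(f)\neq\tp 0$, then $F$ is not absolutely irreducible. More
  precisely, let $\tp 0\neq\tp v\in\fdk(f)\cap\Z^{\cP}$ and put
  \[
    s=\big\lceil\norm{\tp v^+/\tp m}_\infty\big\rceil
    \quad\text{and}\quad
    t=\big\lceil\norm{\tp v^-/\tp m}_\infty\big\rceil .
  \]
  If $F$ is irreducible, then $F^j$ factors non-uniquely for every
  integer $j\ge(n+1)(s+t)$.}

\newcommand{\TheoremTwo}{%
  Suppose that $f$ is not a proper power in $R[x]$, that is,
  $\gcd(\tp m)=1$. Then $F$ is absolutely irreducible in $\Int(R)$
  exactly when $\fdk(f)=\tp 0$.}

\newcommand{\TheoremThree}{%
  Let $F$ be irreducible, and let $A$ be a reduced fdp matrix of $f$
  with $r$ rows, $u$ of which have exactly one non-zero entry. For
  every integer
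  \[
    S\ge(n+1)\,n^{r-u},
  \]
  the polynomial $F$ is absolutely irreducible if and only if $F^S$
  factors uniquely. Moreover,
  $r\le\min\{q^{\lceil n/2\rceil},\,qn\}$. In particular, $S$ may be
  any of the numbers
  \[
    2(n+1)\,n^{r-u},\qquad
    2(n+1)\,n^{q^{\lceil n/2\rceil}},\qquad
    (n+1)\,n^{qn}.
  \]}

\newcommand{\TheoremFour}{%
  Let $r$, $n\ge2$ be integers, $p\ge r+2$ a prime number, and
  $R=\Z_{(p)}$. There is an irreducible $F=f/p^n\in\Int(R)$, with $f$
  square-free and with a reduced fdp matrix of rank $r$, whose first
  power to factor non-uniquely has the exponent
  \begin{align*}
    S&=(n+1)\big((n-1)^{r-1}+(n-1)^{r-2}\big)\\
     &=(n+1)\min\big\{\norm{\tp v^+}_\infty+\norm{\tp v^-}_\infty
       \;\big|\;\tp 0\neq\tp v\in\fdk(f)\cap\Z^{\cP}\big\}.
  \end{align*}}

\title[Absolutely irreducible integer-valued polynomials]{A short
  proof of the characterization of absolutely irreducible
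  integer-valued polynomials over discrete valuation domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  An irreducible element is absolutely irreducible if none of its
  powers has a second factorization. For integer-valued polynomials
  $F=f/p^n$ over a discrete valuation domain with $q<\infty$ residue
  classes, Hiebler, Nakato, and Rissner characterized this property by
  the vanishing of the \emph{fixed divisor kernel} of $f$. They
  deduced that it can be tested on one explicit power $F^S$.

  In this paper, we give short, self-contained proofs of their
  theorems, including all bounds. The characterization is read off
  from the identity $F^{n+1}=(F/p)^nf$, and the exponent $S$ from a
  single determinant. The argument also lowers their uniform exponent
  from $2(n+1)n^{q^{\lceil n/2\rceil}}$ to
  $(n+1)n^{\min\{q^{\lceil n/2\rceil},\,qn\}}$.
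\end{abstract}

\maketitle

\section{Introduction}

The powers of a prime element of a domain factor in only one way,
whereas those of an irreducible element need not. An irreducible
element which shares this property with the primes is called
\emph{absolutely irreducible}, or a strong atom~\cite{CK}. Rings of
integer-valued polynomials,
\[
  \Int(D)=\{F\in K[x]\mid F(D)\subseteq D\}
\]
for a domain $D$ with quotient field $K$, are a natural place to study
the distinction. In $\Int(\Z)$, the binomial polynomials are
absolutely irreducible by a theorem of Rissner and Windisch~\cite{RW},
while Nakato~\cite{N} constructed many irreducible elements that are
not. See~\cite{FFNSW} for examples over rings of algebraic integers.

In this paper, the base ring is a discrete valuation domain $(R,pR)$
with finite residue field. Frisch and Nakato~\cite{FN} decided
absolute irreducibility for square-free denominators, and Frisch,
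Nakato, and Rissner~\cite{FNR22} for split polynomials. The general
case is due to Hiebler, Nakato, and Rissner~\cite{HNR}. They proved
that an irreducible polynomial $F=f/p^n$ with $n\ge1$ is absolutely
irreducible precisely when a certain rational vector space, the fixed
divisor kernel of $f$, is zero. If the kernel is not zero, they bound
the first exponent at which a power of $F$ factors non-uniquely.
Nakato and Rissner~\cite{NR} later showed that this exponent can be
prescribed over suitable principal ideal domains.

The qualitative question can also be approached through Krull monoids.
The divisors of the powers of $F$ form such a monoid, as shown by
Reinhart~\cite{Re} and Frisch~\cite{F}, and there are general criteria
for absolute irreducibility in that setting,
see~\cite[Proposition~7.1.4]{GHK} and Angerm\"uller~\cite{A}. We need
none of this theory, nor any result of~\cite{HNR}.

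Our proof regards an integer vector of the kernel as a rational
function which takes a unit value wherever $F$ does. At every other
point of $R$, the polynomial $F/p$ takes a value in $R$, and the
identity
\begin{equation}\label{eq:identity}
  F^{n+1}=(F/p)^n\cdot f
\end{equation}
supplies the copies of $f$ that clear the denominator of the rational
function. This one observation replaces the case distinctions and
valuation estimates of \cite[Proposition~4.9 and Remark~4.10]{HNR},
and it explains the factor $n+1$ in the bounds. A similar identity was
used by Frisch \cite[proof of Theorem~5.2]{F} for polynomials none of
whose values is a unit. For the uniform exponent, we use Cramer's rule
in place of the adapted Siegel lemma \cite[Lemma~5.2]{HNR}, which is
shorter and saves a factor of~$2$.

The fixed divisor kernel and the factorizations obtained from it are
those of~\cite{HNR}. So is the idea behind the easier implication of
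the characterization, \cite[Lemma~4.7]{HNR}, which has a forerunner
in~\cite[Lemma~2.5]{FN}. Further borrowed ideas are credited where
they occur.

\section{Results}
\label{sec:results}

Unit factors do not affect factorizations, so we normalize the
numerator as in~\cite{HNR}. We write $\N=\{1,2,\dots\}$ and
$\N_0=\N\cup\{0\}$.

\begin{convention}\label{conv}
  Throughout, $(R,pR)$ is a discrete valuation domain with quotient
  field $K$, normalized valuation $\val$, and $q=|R/pR|<\infty$. We
  fix a primitive, non-constant polynomial
  $f=\prod_{g\in\cP}g^{m_g}$, where $\cP$ is a set of pairwise
  non-associated irreducible elements of $R[x]$ and
  $\tp m=(m_g)\in\N^{\cP}$. We assume that the valuation
  $n=\min_{a\in R}\val(f(a))$ of its fixed divisor is positive, and we
  set $F=f/p^n\in\Int(R)$.
\end{convention}

\begin{definition}[\cite{HNR}]\label{def:kernel}
  A \emph{(fixed divisor) witness} is an element $w\in R$ with
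  $\val(f(w))=n$, that is, with $F(w)\in R^\times$. We call
  $\val_{\cP}(w)=(\val(g(w)))_{g\in\cP}$ its \emph{witness vector}.
  The \emph{fixed divisor kernel} of $f$ is
  \[
    \fdk(f)=\{\tp v\in\Q^{\cP}\mid
    \ip{\tp v}{\val_{\cP}(w)}=0\text{ for all witnesses }w\},
  \]
  where $\ip{\cdot}{\cdot}$ is the standard inner product. A
  \emph{reduced fdp matrix} of $f$ is any rational matrix with
  linearly independent rows and kernel $\fdk(f)$.
\end{definition}

The first theorem turns a kernel element into a second factorization
of a power of $F$. Here $\tp v^{\pm}=\max(\pm\tp v,\tp 0)$, and maxima
and quotients of vectors are taken componentwise.

\begin{theorem}[{\cite[Theorem~1]{HNR}}]\label{thm:1}
  \TheoremOne
\end{theorem}

Together with a converse, this gives the main theorem.

\begin{theorem}[{\cite[Theorem~2]{HNR}}]\label{thm:2}
  \TheoremTwo
\end{theorem}

Both are proved in Section~\ref{sec:kernel}. In
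Section~\ref{sec:bounds}, we reduce absolute irreducibility to the
behavior of one power. The first two of the three exponents listed
below are those of \cite[Theorem~3]{HNR}. The third, like the second,
depends only on $n$ and $q$, but it is no longer doubly exponential
in~$n$.

\begin{theorem}\label{thm:3}
  \TheoremThree
\end{theorem}

For completeness, Section~\ref{sec:tight} gives a short treatment of
the examples which attain the bound of Theorem~\ref{thm:1}. The proofs
of the first three theorems do not depend on it.

\begin{theorem}[{\cite[Theorem~4]{HNR}}]\label{thm:4}
  \TheoremFour
\end{theorem}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Factorizations}
An element of a domain \emph{factors uniquely} if it has exactly one
expression as a product of irreducibles, up to order and unit factors.
An irreducible element is \emph{absolutely irreducible} if its $j$-th
power factors uniquely for every $j\in\N$. For background,
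see~\cite{GHK}.

\subsection{Integer-valued polynomials}
The standard reference is~\cite{CC}. The unit group of $\Int(R)$ is
$R^\times$. For $\varphi$, $\psi\in K(x)$, we write $\varphi\sim\psi$
if $\varphi\in R^\times\psi$. Unless stated otherwise, divisors are
taken in $\Int(R)$.

\begin{notation}
  For $\tp v\in\Z^{\cP}$, let
  $\cP^{\tp v}=\prod_{g\in\cP}g^{v_g}\in K(x)$. Thus $f=\cP^{\tp m}$.
\end{notation}

Since $p$ and the elements of $\cP$ are pairwise non-associated primes
of $R[x]$, a relation $\varphi\sim p^{-\ell}\cP^{\tp v}$ determines
$\ell\in\Z$ and $\tp v\in\Z^{\cP}$.

\begin{lemma}\label{lem:divisors}
  Let $j\in\N$.
  \begin{enumerate}
  \item Every divisor $G$ of $F^j$ takes unit values at all witnesses,
    and $G\sim p^{-\ell}\cP^{\tp k}$ for some $\ell\in\Z$ and
    $\tp k\in\N_0^{\cP}$.
  \item Every divisor of $F^j$ is associated to some $F^i$ with
    $i\in\N_0$ if and only if $F$ is irreducible and $F^j$ factors
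    uniquely.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) At a witness $w$, the value $G(w)$ divides the unit $F(w)^j$ in
  $R$. The form of $G$ follows from Gauss's lemma and unique
  factorization in $K[x]$.

  (2) If all divisors are associated to powers of $F$, then comparing
  degrees shows that $F$ is irreducible and that every factorization
  of $F^j$ consists of $j$ associates of $F$. For the converse, note
  that constant divisors of $F^j$ are units by~(1). By induction on
  the degree, every non-unit divisor is therefore a product of
  irreducibles. Now factor a given divisor and its cofactor, and
  compare the result with $F\cdots F$.
\end{proof}

\section{The fixed divisor kernel and the divisors of powers}
\label{sec:kernel}

No $g\in\cP$ vanishes at a witness. Hence, for $\tp v\in\Z^{\cP}$,
Definition~\ref{def:kernel} says that
\begin{equation}\label{eq:units}
  \tp v\in\fdk(f)\iff
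  \cP^{\tp v}(w)\in R^\times\text{ for all witnesses }w .
\end{equation}
The following proposition makes integer-valued polynomials out of
these rational functions.

\begin{proposition}\label{prop:key}
  Let $\varphi\in K(x)$ take unit values at all witnesses, and let
  $t\in\N_0$ satisfy $f^t\varphi\in R[x]$. Then
  $F^{(n+1)t}\varphi\in\Int(R)$.
\end{proposition}

\begin{proof}
  By~\eqref{eq:identity},
  \[
    F^{(n+1)t}\cdot\varphi=(F/p)^{nt}\cdot(f^t\varphi),
  \]
  and the right-hand side is a polynomial. At a witness, both factors
  on the left take values in $R$. At any other point of $R$, the value
  of $F$ lies in $pR$, so both factors on the right take values
  in~$R$.
\end{proof}

\begin{repone}
  \TheoremOne
\end{repone}

\begin{proof}
  A non-zero subspace of $\Q^{\cP}$ contains a non-zero integer
  vector, so it suffices to prove the second assertion. Let
  $\varphi=\cP^{\tp v}$. Since $-t\tp m\le\tp v\le s\tp m$, both
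  $f^t\varphi$ and $f^s\varphi^{-1}$ lie in $R[x]$.
  By~\eqref{eq:units} and Proposition~\ref{prop:key}, both factors in
  \[
    F^{(n+1)(s+t)}
    =\big(F^{(n+1)t}\varphi\big)\cdot\big(F^{(n+1)s}\varphi^{-1}\big)
  \]
  lie in $\Int(R)$, so they divide $F^j$. If the first were associated
  to some $F^i$, the exponents of $p$ would give $i=(n+1)t$, and then
  $\tp v=\tp 0$. Lemma~\ref{lem:divisors}(2) completes the proof.
\end{proof}

\begin{reptwo}
  \TheoremTwo
\end{reptwo}

\begin{proof}
  One implication is Theorem~\ref{thm:1}. For the other, let
  $\fdk(f)=\tp 0$, and let $G\sim p^{-\ell}\cP^{\tp k}$ be a divisor
  of a power of $F$, as in Lemma~\ref{lem:divisors}(1). Then
  $G^nF^{-\ell}\sim\cP^{n\tp k-\ell\tp m}$ takes unit values at all
  witnesses, so $n\tp k=\ell\tp m$ by~\eqref{eq:units}. As
  $\gcd(\tp m)=1$, it follows that $\ell/n\in\N_0$ and
  $G\sim F^{\ell/n}$. By Lemma~\ref{lem:divisors}(2), $F$ is
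  absolutely irreducible.
\end{proof}

\begin{remark}\label{rem:gcd}
  If $F$ is irreducible, then $d=\gcd(\tp m)$ equals $1$. Indeed, $d$
  divides $n=\ip{\tp m}{\val_{\cP}(w)}$, where $w$ is any witness. So
  $F$ is the $d$-th power of the polynomial $p^{-n/d}\cP^{\tp m/d}$,
  which is integer-valued because $F$ is.
\end{remark}

\begin{remark}
  If $f$ is allowed an additional unit factor, then ``proper power''
  has to be read up to associates, in line with the conventions
  of~\cite{HNR}. For example, $-x^2(x-1)^2\in\Z_{(2)}[x]$ has trivial
  kernel and is not literally a proper power, but $-\binom x2^2$ is
  reducible.
\end{remark}

\section{Bounds for the first power that factors non-uniquely}
\label{sec:bounds}

Let $A$ be a reduced fdp matrix of $f$ with $r$ rows, $u$ of which
have exactly one non-zero entry. Its row space is $V=\fdk(f)^\perp$,
the span of the witness vectors, and $\dim V=r$. Every witness $w$
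satisfies
\begin{equation}\label{eq:sum}
  \sum_{g\in\cP}m_g\val(g(w))=n .
\end{equation}
Hence a witness vector is a non-zero element of $\N_0^{\cP}$ whose
entries sum to at most $n$. We first find a small kernel element and
then bound $r$. The standard basis vectors are denoted by $\tp e_g$.

\begin{lemma}\label{lem:cramer}
  If $\fdk(f)\neq\tp 0$, then it contains an integer vector
  $\tp v\neq\tp 0$ with
  $\norm{\tp v^+}_\infty+\norm{\tp v^-}_\infty\le n^{r-u}$.
\end{lemma}

\begin{proof}
  We have $r<|\cP|$, and $V$ contains $u$ distinct standard basis
  vectors. Extend them by $r-u$ witness vectors to a basis of $V$, and
  then by standard basis vectors to $|\cP|-1$ independent vectors. Let
  $B$ be the matrix with these rows. The product of its row sums is at
  most $n^{r-u}$. Define $\tp v\in\Z^{\cP}$ by
  \[
    \ip{\tp y}{\tp v}=\det\begin{pmatrix}\tp y\\ B\end{pmatrix}
    \qquad\text{for all rows }\tp y\in\Q^{\cP}.
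  \]
  Then $\tp v\neq\tp 0$ and $B\tp v=\tp 0$, so $\tp v\in\fdk(f)$.

  For $g\neq h$, take $\tp y=\tp e_g-\tp e_h$, add column $g$ to
  column $h$, and expand along the first row. This gives
  $|v_g-v_h|=|\det B'|$, where $B'$ arises from $B$ by replacing these
  two columns with their sum. The matrix $B'$ is non-negative and has
  the same row sums as $B$. By the Leibniz formula, $|\det B'|$ is at
  most the product of these sums. Finally,
  $\min_gv_g\le0\le\max_gv_g$ because $\tp v$ is orthogonal to a
  witness vector. Hence
  \[
    \norm{\tp v^+}_\infty+\norm{\tp v^-}_\infty
    =\max_gv_g-\min_gv_g\le n^{r-u}.\qedhere
  \]
\end{proof}

The second of the following bounds comes from \cite[Lemma~4.5]{HNR};
we prove it without a case distinction.

\begin{lemma}\label{lem:rank}
  We have $r\le qn$ and $r\le q^{\lceil n/2\rceil}$.
\end{lemma}

\begin{proof}
  A witness vector $\val_{\cP}(w)$ has at most $n$ non-zero entries,
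  and their positions depend only on $w$ modulo $p$. So $V$ is
  supported on at most $qn$ coordinates.

  For the second bound, let $c=\lceil n/2\rceil$. It suffices to show
  that witnesses $a\equiv b\pmod{p^c}$ have the same witness vector.
  If they do not, then~\eqref{eq:sum} yields $g$, $h\in\cP$ with
  $\val(g(a))>\val(g(b))$ and $\val(h(a))<\val(h(b))$. Then
  \[
    \val(g(a))>\val(g(b))=\val(g(a)-g(b))\ge c,\qquad
    \val(h(a))=\val(h(a)-h(b))\ge c .
  \]
  Thus $\val(f(a))>2c\ge n$, a contradiction.
\end{proof}

\begin{repthree}
  \TheoremThree
\end{repthree}

\begin{proof}
  If $F$ is absolutely irreducible, then $F^S$ factors uniquely.
  Otherwise, $\fdk(f)\neq\tp 0$ by Remark~\ref{rem:gcd} and
  Theorem~\ref{thm:2}. Apply Theorem~\ref{thm:1} to the vector $\tp v$
  of Lemma~\ref{lem:cramer}. Since
  $s+t\le\norm{\tp v^+}_\infty+\norm{\tp v^-}_\infty\le n^{r-u}$, the
  power $F^S$ factors non-uniquely. The bounds on $r$ are
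  Lemma~\ref{lem:rank}.
\end{proof}

\section{Tightness of the bounds}
\label{sec:tight}

We use the pattern of valuations and the two test points of
\cite[Proposition~6.1]{HNR}. As in \cite[Lemma~3.3]{FNR19}, the
factors are made irreducible by the Chinese Remainder Theorem and
Eisenstein's criterion. Starting from quadratic polynomials makes all
valuations constant on the residue classes modulo~$p$.

\begin{repfour}
  \TheoremFour
\end{repfour}

\begin{proof}
  Let $M$ be the $p\times(r+1)$ matrix with rows
  \[
    M_i=
    \begin{cases}
      \tp e_i+(n-1)\tp e_{i+1}, & 1\le i<r,\\
      n\tp e_{r+1},             & i=r,\\
      (n+1)\tp e_1,             & i=r+1,\\
      (n+1)\tp e_2,             & r+2\le i\le p.
    \end{cases}
  \]
  Its columns are non-zero and pairwise distinct. For
  $1\le k\le r+1$, let
  \[
    h_k=\prod_{i=1}^p\big((x-i)^2-p\big)^{M_{ik}}.
  \]
  As $p$ is odd, there is a monic $g_k\in\Z[x]$ of the same degree as
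  $h_k$ with $g_k\equiv h_k\pmod{p^{n+2}}$ and
  $g_k\equiv x^{\deg h_k}+2\pmod 4$. By Eisenstein's criterion at $2$,
  it is irreducible in $\Q[x]$, and hence in $R[x]$. For $a\in i+pR$,
  we have $\val(h_k(a))=M_{ik}\le n+1$ and therefore
  $\val(g_k(a))=M_{ik}$. In particular, the $g_k$ are pairwise
  non-associated.

  Put $\cP=\{g_1,\dots,g_{r+1}\}$ and $f=g_1\cdots g_{r+1}$. Then
  $\min_a\val(f(a))=n$, and the witness vectors are $M_1,\dots,M_r$.
  They form a reduced fdp matrix of rank $r$, and
  \[
    \fdk(f)\cap\Z^{\cP}=\Z\tp v\qquad\text{with}\qquad
    \tp v=\big((1-n)^{r-1},\dots,1-n,1,0\big).
  \]
  Both expressions in the theorem are thus equal to
  $S=(n+1)|v_1-v_2|>1$.

  Let $1\le j<S$, and let $G\sim p^{-\ell}\cP^{\tp k}$ divide $F^j$.
  Evaluating at the witness $r$ gives $\ell=nt$ with $t=k_{r+1}$. So
  $GF^{-t}\sim\cP^{\tp k-t\tp m}$, and Lemma~\ref{lem:divisors}(1)
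  and~\eqref{eq:units} show that $G\sim F^t\cP^{\lambda\tp v}$ for
  some $\lambda\in\Z$. At the points $r+1$ and $r+2$, the values of
  $F$ have valuation $1$. The values of $G$ there have the valuations
  \[
    t+(n+1)\lambda v_1\qquad\text{and}\qquad t+(n+1)\lambda v_2,
  \]
  which lie between $0$ and $j$ because $G$ divides $F^j$. Subtracting
  gives $|\lambda|S\le j$, so $\lambda=0$ and $G\sim F^t$. By
  Lemma~\ref{lem:divisors}(2), $F$ is irreducible and $F^j$ factors
  uniquely for all $j<S$. By Theorem~\ref{thm:1}, $F^S$ does not.
\end{proof}

\begin{remark}
  In these examples, $u=1$ and $S=(n+1)n(n-1)^{r-2}$, while the bound
  of Theorem~\ref{thm:3} is $(n+1)n^{r-1}$. That bound is therefore
  attained for $r=2$, and for each fixed $r\ge2$ it is asymptotically
  sharp as $n\to\infty$.
\end{remark}

\end{document}
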